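\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ve}{\varepsilon}
\newcommand{\hZ}{\tfrac12\Z}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf Dunkl shift operators of arbitrary order\\[1mm] and their orthogonal polynomial eigenfunctions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the infinite sequences of orthogonal polynomials that are eigenfunctions of an operator $L$ built from finitely many shifts and reflections. The only assumption is that each eigenvalue occurs finitely many times: (i) the order of $L$ is arbitrary; (ii) the shifts need not lie on a uniform grid; (iii) neither self-adjointness nor positivity is required. The solutions are the rational transforms of the Charlier, Meixner, Hahn, continuous dual Hahn and Wilson functionals that obey an explicit local condition. For non-resonant parameters, their weights are the classical ones with finitely many poles removed. The Bannai-Ito and complementary Bannai-Ito polynomials correspond to the removal of two and three poles from the Wilson weight. For operators without reflections, the theorem solves the discrete Bochner-Krall problem.
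\end{abstract}

\section{Introduction}

Orthogonal polynomials are regarded as classical, in a broad sense, when they solve an eigenvalue problem
\begin{equation}\label{eig}
LP_n(x)=\lambda_nP_n(x),\qquad n=0,1,2,\dots
\end{equation}
for one fixed operator $L$. Tsujimoto, Vinet and Zhedanov \cite{TVZ} studied this problem for
\begin{equation}\label{first}
L=F_0(x)+F_1(x)R+G_0(x)T+G_1(x)TR,
\end{equation}
where $Tf(x)=f(x+1)$ and $Rf(x)=f(-x)$. They assumed that the $\lambda_n$ are distinct and that $L$ is potentially self-adjoint, which means $G_0=0$. They proved that the $P_n$ are then the Bannai-Ito (BI) polynomials \cite{BI}. The dual $-1$ Hahn and the complementary BI polynomials were later found to satisfy equations of second order \cite{TVZ2,GVZ}.

Our purpose is to solve \eqref{eig} for all operators
\begin{equation}\label{general}
Lf(x)=\sum_{i=1}^k l_i(x)\,f(\pm x+j_i),\qquad j_i\in\C,
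\end{equation}
which we call Dunkl shift operators. Some hypothesis on the spectrum is needed, since $R$ alone is diagonal on every symmetric family. We ask only that each eigenvalue occur finitely many times.

The answer involves the Stieltjes series $S(x)=\sum_k\bu(x^k)x^{-k-1}$ of the orthogonality functional $\bu$. We call a non-rational series $S_0\in x^{-1}\C[[x^{-1}]]$ \emph{classical} if
\begin{equation}\label{pearson}
\tau(x+1)S_0(x+1)-\sigma(x)S_0(x)\in\C[x]
\end{equation}
for nonzero polynomials $\sigma,\tau$ of one of four types:

\smallskip
(I) $\max(\deg\sigma,\deg\tau)=1$, and $\sigma/\tau$ does not tend to $1$ at infinity;

(II) $\deg\sigma=\deg\tau=2$, with equal leading coefficients;

(III) $\deg\sigma=3$, $\tau(x)=\sigma(-x)$, and $S_0$ is even;

(IV) $\deg\sigma=4$, $\tau(x)=\sigma(-x)$, and $S_0$ is even.
\smallskip

\noindent These are the Pearson equations of the Charlier and Meixner functionals (I), of the Hahn functional (II) and, in the variable $x^2$, of the continuous dual Hahn (III) and Wilson (IV) functionals \cite{KLS}. All parameters are complex.

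The main result, Theorem \ref{main}, states that an equation \eqref{eig} exists if and only if, after an affine change of variable, $S=rS_0+r'$ with $S_0$ classical and with rational $r,r'$ that satisfy a local condition at finitely many points. Theorem \ref{explicit} makes this condition elementary when no zero of $\sigma$ differs from a zero of $\tau$ by an integer. In that case $\bu$ is a classical functional multiplied by a divisor of $\prod_{k=0}^m\sigma(x+k)\tau(x-k)$.

Let us recall what is known in higher order. For differential operators, the Bochner-Krall problem was recently solved by Castillo and Shapiro \cite{CS}. For difference operators without reflections, the second order case goes back to Lancaster \cite{Lan}. Higher order examples, requested by Askey, were found by Dur\'an \cite{D1} and by Dur\'an and de la Iglesia \cite{DI1,DI2}; see also \cite{D3}. Examples on quadratic and $q$-quadratic grids appear in \cite{D2,D4,HI,Il}, and one with a Dunkl differential operator in \cite{VYZ}. These papers construct families, and the existence part of our theorems overlaps with them. We know of no earlier converse in arbitrary order for shift operators, with or without reflections.

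Our proof compares two bounds on the degrees of the coefficients of $L$, one from the finite points and one from infinity. Several ingredients are borrowed. Difference equations for $S$ and transformations $S\to rS+r'$ are standard \cite{Mag,Zh}. So is the study of difference equations through lattices \cite{AB}, and the tree of lattices is that of \cite{Serre}. Lemma \ref{local} is modelled on the residue description of Hecke algebras \cite{GKV}. Lemma \ref{parity} uses a variant of the ad-conditions of \cite{DG}. Dimension estimates for algebras of bispectral operators were used in \cite{CY}. For the relation between $-1$ polynomials and quadratic decompositions, see \cite{TVZ,CG}.

The sections are arranged as follows.

In Section 2, equation \eqref{eig} is turned into the invariance of a module generated by $1$ and $S$.

In Sections 3 and 4, we attach lattices to this module, show that the grid is uniform, and define the local condition.

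In Sections 5 and 6, we derive the two bounds and count operators.

In Section 7, these estimates give a numerical criterion.

In Section 8, the criterion is solved and the main theorem is proved.

In Section 9, we treat the non-resonant case, recover the BI polynomials, and give positive weights of higher order.

\section{Dunkl shift operators and the Stieltjes series}

Throughout, $\bu$ is a regular functional on $\C[x]$. Its monic orthogonal polynomials thus exist in every degree and satisfy $xP_n=P_{n+1}+b_nP_n+u_nP_{n-1}$, with $u_n\ne0$ for $n\ge1$. Put $K=\C(x)$. The degree of a series in $\C((x^{-1}))$ is its leading exponent, and $\res$ denotes the coefficient of $x^{-1}$. Then $\bu(p)=\res(pS)$, and regularity implies $S\notin K$.

Let $T^jf(x)=f(x+j)$. For $g=T^j$ or $g=T^jR$ we write $gf(x)=f(x^g)$, so that $x^g=x+j$ or $x^g=-x-j$. The \emph{support} of $\sum c_g\,g$ is the set of $g$ with $c_g\neq0$. An operator is determined by its action on $1,x,x^2,\dots$, as one sees by inverting a Vandermonde matrix. In particular, an operator that preserves $\C[x]$ has rational coefficients.

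Transposition with respect to $\res(f_1f_2)$ is given by $(cg)^*=\pm g^{-1}c$, with the minus sign for reflections. The polynomials are exactly the series orthogonal to all polynomials. Hence $L^*$ preserves $\C[x]$ whenever $L$ does.

For $A=\sum_j c_jT^j$ with $c_j\in K$ we have
\[
Ax^\zeta=\sum_{k\ge0}\binom{\zeta}{k}A_k(x)\,x^{\zeta-k},\qquad A_k=\sum_jc_j\,j^k .
\]
Call $A$ \emph{tame} if $\deg A_k\le k$ for all $k$, and call $L=A+BR$ tame if $A$ and $B$ are. The coefficient of $x^{\zeta+m}$ in $Ax^\zeta$ is a polynomial in $\zeta$. Taking $n$ even and odd, we see that $L$ is tame if and only if $\deg Lx^n\le n$ for all $n\ge0$. In that case
\[
Lx^n=\big(\alpha(n)+(-1)^n\beta(n)\big)x^n+O(x^{n-1}),\qquad n\in\Z .
\]
Here $\alpha(n)=\sum_k\binom nk[x^k]A_k$ is a polynomial, the \emph{symbol} of $A$, and $\beta$ is the symbol of $B$. The transpose $L^*$ is then tame, with symbols $\alpha(-1-n)$ and $-\beta(-1-n)$.

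We call a tame $L$ \emph{nondegenerate} if both polynomials $\lambda^\pm=\alpha\pm\beta$ are nonconstant. This property is shared by $L$ and $L^*$. In \eqref{eig} it means exactly that each eigenvalue occurs finitely many times.

Put
\[
V=K\oplus KS,\qquad M=\C[x]\oplus\C[x]S .
\]
If a group $G$ of shifts and reflections preserves $V$, we write
\[
gS=\rho_gS+\eta_g,\qquad \tilde D=\sum c_g\rho_g\,g\quad\text{for}\quad D=\sum c_g\,g .
\]
Thus $D(fS)\equiv(\tilde Df)S$ modulo $K$. Let $\cC$ be the algebra of operators $D$ supported in $G$ such that $DM\subset M$ and both $D$ and $\tilde D$ are tame.

\begin{lem}\label{sym}
(i) If \eqref{eig} holds, the support of $L$ is closed under inversion and generates a group that preserves $V$.

(ii) If $G$ preserves $V$, the operators supported in $G$ that satisfy \eqref{eig} are the $D^*$ with $D\in\cC$. Moreover $D^*=\tilde D$.
\end{lem}

\begin{proof}
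Let $L=\sum l_gg$ satisfy \eqref{eig}, and put $D=L^*=\sum c_gg$. Since $\bu(q\,Lp)=\bu(p\,Lq)$, the series $D(qS)-S\,Lq$ is a polynomial for every polynomial $q$. The operator $DS-SL$ therefore has rational coefficients:
\[
c_g\,gS-l_gS\in K,\qquad c_g=\pm g(l_{g^{-1}}).
\]
As $S\notin K$, this proves (i). It also shows that $DM\subset M$ and $\tilde D=L$, so $D\in\cC$.

Conversely, let $D\in\cC$. Then $D$ preserves $M\cap K=\C[x]$, and both $\tilde Dq$ and $D(qS)-S\tilde Dq$ are polynomials. Hence $\bu(p\,\tilde Dq)=\bu(q\,D^*p)$. Taking $q=P_n$ and $\deg p<n$, we find that $\tilde DP_n$ is a multiple of $P_n$. So $\tilde D$ is symmetric, and $\tilde D=D^*$.
\end{proof}

{\it Remark.} The operator \eqref{first} does not contain $T^{-1}$, so (i) forces $G_0=0$. The self-adjointness assumed in \cite{TVZ} thus follows from orthogonality.

\section{Lattices and the reduction to a uniform grid}

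For $a\in\C$, let $\cO_a\subset K$ be the local ring at $a$ and let $t=x-a$. Angle brackets denote $\cO_a$-spans. By a \emph{lattice at $a$} we mean a module $\langle1,rS+r'\rangle$ with $r,r'\in K$ and $r\ne0$. Every free $\cO_a$-submodule of rank two of $V$ is proportional to exactly one lattice.

The lattices are the vertices of a tree \cite[Ch.~II, \S1]{Serre}. The neighbours of $\Lambda$ correspond to the lines of $\Lambda/t\Lambda$, and the distance is
\[
d(\Lambda,\Lambda')=\nu(\Lambda,\Lambda')+\nu(\Lambda',\Lambda),\qquad \nu(\Lambda,\Lambda')=\min\{k:\ t^k\Lambda\subset\Lambda'\}.
\]
An element $g\in G$ maps the tree at $a^g$ isometrically onto the tree at $a$. We put
\[
M_a=\langle1,S\rangle,\qquad M_a^g=gM_{a^g}=\langle1,gS\rangle .
\]
For a fixed $g$, we have $M_a^g=M_a$ at all but finitely many points.

\begin{lem}\label{glue}
Let $\Lambda_a$ be lattices, with $\Lambda_a=M_a$ for all but finitely many $a$. Then there is $S_0\in V\setminus K$ of negative degree with $\Lambda_a=\langle1,S_0\rangle$ for all $a$.
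\end{lem}

\begin{proof}
Write $\Lambda_a=\langle1,r_aS+r_a'\rangle$. Choose $r\in K$ with $\ord_ar=\ord_ar_a$ for all $a$, and $r'\in K$ with the same principal part as $rr_a'/r_a$ at each $a$. Remove from $rS+r'$ its polynomial part.
\end{proof}

\begin{lem}\label{grid}
Let a nondegenerate $L$ satisfy \eqref{eig}. After an affine change of variable, its support generates either $\langle T\rangle$ or $W=\langle T,R\rangle$.
\end{lem}

\begin{proof}
The shifts in this group form a subgroup $\Z^k$, and we must show that $k=1$. If $k=0$, then $A$ and $B$ have at most one term each, so $\alpha$ and $\beta$ are constant.

Suppose that $k\ge2$. The function $g\mapsto M_a^g$ on $\Z^k$ changes across only finitely many edges of the standard grid. It therefore has a constant value $\Lambda_a$ outside a finite set. The family $\Lambda_a$ is invariant under $\Z^k$, and Lemma \ref{glue} applies to it. For each shift $g$ we find that $gS_0$ is a constant multiple of $S_0$ plus a polynomial. This gives $gS_0=S_0$, hence $S_0=0$, a contradiction.
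\end{proof}

From now on $G=\langle T\rangle$ or $G=W$, and $G$ preserves $V$. Put $e=\deg\rho_T$ and
\[
\mu=1\quad\text{if }\rho_T(\infty)=1,\qquad \mu=2\quad\text{otherwise}.
\]
A reflection $s$ satisfies $\rho_s\,s(\rho_s)=1$. For $G=W$ we therefore have $\deg\rho_g=0$ for all $g$.

The lattices $M_a^{T^j}$ have a constant value $M_a^+$ for $j\gg0$, and a constant value $M_a^-$ for $j\ll0$. Shifts preserve each of the two families $M_a^\pm$, and reflections exchange them. Fix an integer $N\ge1$ such that $M_a=M_a^\pm$ for $\pm\re a\ge N$.

Let $\Sigma_a$ be the segment of the tree joining $M_a^-$ to $M_a^+$. Let $\ell_a$ be its length, which depends only on the orbit $a+\Z$, and let $h_a$ be its distance from $M_a$. The sums
\[
\ell=\sum_{a\in\C/\Z}\ell_a,\qquad h=\sum_{a\in\C}h_a
\]
are finite, and
\begin{equation}\label{tripod}
d(M_a,M_a^+)+d(M_a,M_a^-)=\ell_a+2h_a .
\end{equation}

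Let $f_g$ be the least common denominator of $\rho_g$ and $\eta_g$. Then $\ord_af_g=\nu(M_a^g,M_a)$ and $\ord_a(f_g\rho_g)=\nu(M_a,M_a^g)$. Consequently
\begin{equation}\label{delta}
\delta_g:=\max\big(\deg f_g,\deg f_g\rho_g\big)=\tfrac12\big(\Delta(g)+|\deg\rho_g|\big),
\end{equation}
where $\Delta(g)=\sum_ad(M_a^g,M_a)=\Delta(g^{-1})$.

Let $j\ge2N$. In $\Delta(T^j)$, a point with $\re a\ge-N$ contributes $d(M_a,M_a^+)$. Any other point contributes $d(M_b,M_b^-)$, with $b=a+j$. All nonzero terms come from the strip $-N\le\re x<j-N$, so \eqref{tripod} gives $\Delta(T^j)=j\ell+2h$.

For a reflection $g$, the points $a$ and $a^g$ contribute equally. Hence
\[
\Delta(T^jR)=2\sum_{\re a\ge-j/2}d(M_a,M_a^+),\qquad
\Delta(T^{-j}R)=2\sum_{\re a\le j/2}d(M_a,M_a^-),
\]
where boundary points have weight $1/2$. Adding and using \eqref{tripod} again, we obtain, for $j\ge2N$,
\begin{equation}\label{growth}
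\delta_{T^{\pm j}}=\tfrac12(\ell+|e|)j+h,\qquad \delta_{T^jR}+\delta_{T^{-j}R}=\ell j+2h .
\end{equation}

\section{Fixed points of the reflections and admissible lattices}

Let $G=W$ and $a\in\hZ$, and let $s$ be the reflection that fixes $a$. It acts on the tree at $a$. A lattice $\Lambda$ fixed by $s$ has a basis of eigenvectors, and $s$ fixes the class of $1$ in $\Lambda/t\Lambda$. We call $\Lambda$ \emph{even} if $s$ is the identity on $\Lambda/t\Lambda$, and \emph{mixed} otherwise. All neighbours of an even lattice are mixed. A mixed lattice has exactly two fixed neighbours, and both are even.

Put $\kappa_a=1$ if $M_a^+$ is even, and $\kappa_a=0$ otherwise. This depends only on $a+\Z$. Since $s$ exchanges $M_a^+$ and $M_a^-$, the length $\ell_a$ is even and the midpoint of $\Sigma_a$ is fixed. If $\kappa_a=0$, this midpoint is mixed. In all cases there is an even lattice at distance $1-\kappa_a$ from $\Sigma_a$.

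\medskip
{\bf Definition.} A lattice at $a\in\C$ is \emph{admissible} if it lies on $\Sigma_a$. When $G=W$ and $a\in\hZ$, we also admit all neighbours of the interior vertices of $\Sigma_a$, and the even lattices adjacent to $\Sigma_a$.
\medskip

For two lattices at $a\in\hZ$, put $\chi(\Lambda,\Lambda')=1$ in the following two cases:

\smallskip
(a) $\Lambda=\Lambda'$ is even;

(b) $\Lambda'\ne\Lambda,s\Lambda$, the paths from $\Lambda$ to $\Lambda'$ and to $s\Lambda'$ have the same first edge, and the paths from $\Lambda'$ to $\Lambda$ and to $s\Lambda$ have the same first edge.
\smallskip

\noindent Otherwise put $\chi=0$. The function $\chi$ is symmetric, and it does not change when $s$ is applied to one argument.

\begin{lem}\label{local}
The pairs $(y,z)\in K^2$ with $(y+zs)\Lambda\subset\Lambda'$ form an $\cO_a$-module. It contains $t^{\nu(\Lambda,\Lambda')}\cO_a\oplus t^{\nu(s\Lambda,\Lambda')}\cO_a$ as a subspace of codimension $\chi(\Lambda,\Lambda')$.
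\end{lem}

\begin{proof}
The operators $\pi=t^{\nu(\Lambda,\Lambda')}$ and $\pi'=t^{\nu(s\Lambda,\Lambda')}s$ induce nonzero linear maps $\bar\pi,\bar\pi':\Lambda/t\Lambda\to\Lambda'/t\Lambda'$. Since $(y+zs)t=t(y-zs)$, the inclusion implies that $ty$ and $tzs$ both map $\Lambda$ into $\Lambda'$. So $t(y+zs)=y_0\pi+z_0\pi'$ with $y_0,z_0\in\cO_a$, and the inclusion becomes $y_0(a)\bar\pi+z_0(a)\bar\pi'=0$. The codimension is thus $1$ if $\bar\pi$ and $\bar\pi'$ are proportional, and $0$ otherwise.

If $\Lambda=\Lambda'$, then $\bar\pi$ is the identity. If not, take bases with $\Lambda'=\langle w_1,w_2\rangle$ and $\pi\Lambda=\langle w_1,t^dw_2\rangle$. We see that $\bar\pi$ has rank one. Its kernel is the direction from $\Lambda$ to $\Lambda'$, and its image is the direction from $\Lambda'$ to $\Lambda$. Likewise $\bar\pi'$ is invertible if $s\Lambda=\Lambda'$. Otherwise its kernel is the direction from $\Lambda$ to $s\Lambda'$, and its image is the direction from $\Lambda'$ to $s\Lambda$. Proportionality holds in rank two exactly in case (a), and in rank one exactly in case (b).
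\end{proof}

For $G=W$ and $a\in\hZ$, put $\xi_a=\chi(M_a^+,M_a)-\kappa_a$. This vanishes for $|a|\ge N$. Put $\kappa=\kappa_0+\kappa_{1/2}$. At all other points let $\xi_a=0$, and for $G=\langle T\rangle$ let $\kappa=0$. The two quantities that govern the problem are
\begin{equation}\label{inv}
\gamma=\tfrac12(\ell+|e|)-\kappa,\qquad \ve=h-\xi,\qquad\text{where }\ \xi=\sum_a\xi_a .
\end{equation}

\begin{lem}\label{defect}
We have $\ve\ge0$, with equality if and only if every $M_a$ is admissible.
\end{lem}

\begin{proof}
We show that $h_a-\xi_a\ge0$, with equality exactly when $M_a$ is admissible. Only $G=W$ and $a\in\hZ$ need discussion. If $\kappa_a=1$, then $\xi_a\le0$ and the only admissible lattice is $M_a^+$, so the claim is clear.

Let $\kappa_a=0$. If $h_a=0$, either $M_a$ is an end of $\Sigma_a$, or the paths from $M_a$ to $M_a^+$ and $M_a^-$ start differently. So $\xi_a=0$. If $h_a\ge2$, then $h_a-\xi_a>0$. If $h_a=1$, then $\xi_a=1$ exactly when the paths from $M_a^+$ to $M_a$ and to $sM_a$ have the same first edge. For $\ell_a>0$ this means that $M_a$ is adjacent to an interior vertex; this covers the even neighbours, which are adjacent to the midpoint. For $\ell_a=0$ it means that $M_a$ is fixed, hence even.
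\end{proof}

Sections 3--5 apply equally with any $S_0\in V\setminus K$ in place of $S$. Such a change affects finitely many $M_a$. It leaves $M_a^\pm$, $\gamma$ and $\mu$ unaltered.

\section{Lower bounds for the coefficients}

For $D=\sum c_gg$, let $D_{ab}$ be the sum of the terms with $a^g=b$. We claim that $DM\subset M$ if and only if $D_{ab}M_b\subset M_a$ for all $a,b$.

Sufficiency follows from $M=\bigcap_aM_a$. For necessity, take a polynomial $p$ such that $p-1$ vanishes to high order at $b$, while $p$ vanishes to high order at the other points $a^g$ with $c_g\neq0$. Then $D_{ab}w\equiv D(pw)$ modulo $M_a$ for $w\in M$, so $D_{ab}M\subset M_a$. Finally, $M_b=M+(x-b)^kM_b$ for every $k$.

When $D_{ab}$ has one term, the condition is $\ord_ac_g\ge\ord_af_g$. It has two terms only for a shift $T^i$ and a reflection $T^jR$ with
\[
i=b-a,\qquad j=-a-b .
\]
Each such pair thus crosses at exactly one $(a,b)$, and $a,b\in\hZ$. There Lemma \ref{local} applies, with $\chi_{ab}=\chi(M_a^{T^i},M_a)=\chi_{ba}$.

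It follows that the operators supported in a finite set $X$ that preserve $M$ form a free $\C[x]$-module $\mathcal F_X$. It contains $\bigoplus_{g\in X}\C[x]f_g\,g$ with codimension $\sum\chi_{ab}$, the sum being over all crossings within $X$. Moreover, a nonzero coefficient of an element of $\mathcal F_X$ satisfies
\begin{equation}\label{lower}
\deg c_g\ge\deg f_g-\sum\chi_{ab},
\end{equation}
where the sum is over the crossings of $g$ with the elements of $X$.

If $|b|\ge N$, then $M_a^{T^i}$ is $M_a^+$ or $M_a^-$. By symmetry we deduce that
\begin{equation}\label{chi}
\chi_{ab}=\kappa_a+\xi_a+\xi_b\qquad\text{if }\max(|a|,|b|)\ge N .
\end{equation}

Call $D$ \emph{balanced of order} $J\ge1$ if $c_{T^J}\ne0$, its shifts $T^j$ have $|j|\le J$, and its reflections $T^jR$ have $m-J<j\le m+J$ for some integer $m$. Put $\|D\|=\max\big(\deg c_{T^J},\deg(c_{T^J}\rho_{T^J})\big)$.

\begin{lem}\label{balanced}
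If $D$ is balanced of order $J$ and $DM\subset M$, then $k\|D\|\ge\gamma kJ+\ve$ for all large $k$. In particular $\|D\|\ge\gamma J$.
\end{lem}

\begin{proof}
We have $T^jR\,T^i=T^{j-i}R$ and $T^jR\,T^{j'}R=T^{j-j'}$. Hence $D^k$ is balanced of order $kJ$ with the same $m$, and $T^{kJ}$ arises only from $k$ factors $T^J$. So $\|D^k\|=k\|D\|$, and it suffices to prove $\|D\|\ge\gamma J+\ve$ for fixed $m$ and large $J$.

For $G=\langle T\rangle$ this is \eqref{growth}. For $G=W$, the crossings of $T^J$ have $b=a+J$, and $a$ runs over the $2J$ points of $\hZ$ from $-J-m/2$ to $-(m+1)/2$. By \eqref{chi} their contribution is
\[
\kappa J+\sum_{a\le-(m+1)/2}\xi_a+\sum_{b\ge-m/2}\xi_b=\kappa J+\xi .
\]
Now use \eqref{lower} and \eqref{growth}.
\end{proof}

\section{Conditions at infinity and a dimension count}

Suppose first that $\mu=1$, so that $\rho_T=1+\theta/x+\cdots$. There is a formal series $\omega=x^\theta(1+O(1/x))$ with $T\omega=\rho_T\omega$. For $A=\sum c_jT^j$ we have $\tilde A=\omega^{-1}A\omega$, and a tame $A$ preserves every space $x^\zeta\C[[x^{-1}]]$. Hence $\tilde A$ is tame, with symbol $\alpha(n+\theta)$. Since $\widetilde{BR}=\tilde B\rho_RR$, the same reasoning shows that $\tilde D$ is tame whenever $D$ is.

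\begin{lem}\label{infinity}
Let $D=\sum_{|j|\le J}c_jg_j$, where $g_j=T^j$ for all $j$ or $g_j=T^jR$ for all $j$. Put $\tilde c_j=c_j\rho_{g_j}$. Let $y_j=\tilde c_j$ if $\deg\rho_{g_j}>0$, and $y_j=c_j$ otherwise. There are linear forms $\Xi_0,\dots,\Xi_{2J}$ in the $y_j$, with a rational matrix that is finite and invertible at infinity, such that $D$ and $\tilde D$ are tame if and only if
\begin{equation}\label{forms}
\deg\Xi_i\le\lfloor i/\mu\rfloor,\qquad 0\le i\le2J .
\end{equation}
In that case the $y_j$ and the symbol of $D$ have degree at most $2J/\mu$. If the symbol has smaller degree, so do all the $y_j$.
\end{lem}

\begin{proof}
For $\mu=1$, take $\Xi_k=\sum c_jj^k$, which is a Vandermonde system. For $\mu=2$, take
\[
\Xi_{2k}=\sum c_jj^k\quad(0\le k\le J),\qquad \Xi_{2k+1}=\sum\tilde c_jj^k\quad(0\le k<J).
\]
If $e=0$, then $z=\rho_T(\infty)\ne1$. Up to constants, the rows at infinity are the sequences $j^k$ and $z^jj^k$. They form a basis of solutions of a linear recurrence of order $2J+1$, so the matrix is invertible. If $e>0$, the two groups of forms reduce at infinity to $\sum_{j\le0}y_jj^k$ and $\sum_{j\ge0}y_jj^k$. This is a block triangular system with Vandermonde blocks. The case $e<0$ is symmetric.

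The conditions \eqref{forms} are part of the tameness conditions. They give $\deg y_j\le2J/\mu$, which implies the conditions with $k\ge2J/\mu$. For $\mu=1$, the tameness of $\tilde D$ was shown above to follow. Finally, if the symbol has degree less than $2J/\mu$, then so does $\Xi_{2J}$. All the forms, and hence all the $y_j$, then have degree less than $2J/\mu$.
\end{proof}

Let $X_J$ consist of the elements $T^j$ and $T^jR$ of $G$ with $|j|\le J$. Let $\cC_J$ be the part of $\cC$ supported in $X_J$. Put $n_G=1$ for $G=\langle T\rangle$, and $n_G=2$ for $G=W$.

We use the Riemann-Roch inequality on the projective line in the following form. Let $\mathcal F\subset K^n$ be a free $\C[x]$-module of rank $n$ with a basis whose determinant has degree $k$. Let $\Xi_1,\dots,\Xi_n$ be forms whose matrix is finite and invertible at infinity. Then the elements of $\mathcal F$ with $\deg\Xi_i\le m_i$ form a space of dimension at least $\sum(m_i+1)-k$.

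We apply this to $\mathcal F_{X_J}$ in the coordinates $y$. By Lemma \ref{infinity},
\[
\sum(m_i+1)=n_G\Big(\frac2\mu J(J+1)+J+1\Big).
\]
By Section 5, $k=\sum_{g\in X_J}\delta_g-\sum\chi_{ab}$, and \eqref{growth} gives
\[
\sum_{g\in X_J}\delta_g=n_G\Big(\tfrac12(\ell+|e|)J(J+1)+2hJ\Big)+O(1).
\]
For $G=W$, the crossings are the pairs with $|a|+|b|\le J$ and $a-b\in\Z$. There are $2J(J+1)+1$ of them with $a\in\Z$, and $2J(J+1)$ with $a\notin\Z$. By \eqref{chi}, $\sum\chi_{ab}=2\kappa J(J+1)+4\xi J+O(1)$. For both groups we arrive at
\begin{equation}\label{count}
\dim\cC_J\ \ge\ n_G\Big[\Big(\frac2\mu-\gamma\Big)J(J+1)+(1-2\ve)J\Big]-O(1).
\end{equation}

On the other hand, an element $D\in\cC_J$ is determined by the eigenvalues of $D^*$, and so by its two symbols. These have degree at most $2J/\mu$. Thus $\dim\cC_J=O(J)$, and \eqref{count} yields
\begin{equation}\label{slope}
\gamma\ge2/\mu .
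\end{equation}

\section{A criterion for the existence of the operator}

The eigenvalues of even and odd index may grow at different rates. We first remove this difficulty.

\begin{lem}\label{parity}
If $\cC$ contains a nondegenerate element, it contains one with $\deg\beta<\deg\alpha$, that is, with $\lambda^+/\lambda^-\to1$.
\end{lem}

\begin{proof}
Both properties are invariant under transposition, so we work with a nondegenerate $L$ satisfying \eqref{eig}. Let $\vartheta=\lim\lambda^+/\lambda^-\in\C\cup\{\infty\}$. If $\vartheta=\pm1$, take $L^2$. Assume that $\vartheta\ne\pm1$.

For a polynomial $\Phi(y,z)=\sum\phi_{ik}y^iz^k$ and an operator $Y$, put $\Phi[Y]=\sum\phi_{ik}L^iYL^k$. This multiplies the coefficient of $P_m$ in $YP_n$ by $\Phi(\lambda_m,\lambda_n)$. Consider the irreducible plane curves
\[
n\mapsto(\lambda^-(n\pm1),\lambda^+(n)),\qquad n\mapsto(\lambda^+(n\pm1),\lambda^-(n)).
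\]
At infinity, $y/z$ tends to $1/\vartheta$ on the first two and to $\vartheta$ on the last two. Hence some $\Phi$ vanishes on the last two curves and on the diagonal $y=z$, but on neither of the first two.

Put $Y=\Phi[x]$ and $Y'=\Phi'[x]$, where $\Phi'(y,z)=\Phi(z,y)$. The operator $Y'L^iY$ annihilates $P_n$ for odd $n$. For even $n$ it maps $P_n$ into the span of $P_{n-2},P_n,P_{n+2}$, and the coefficient of $P_n$ is
\[
u_{n+1}\Phi(\lambda_{n+1},\lambda_n)^2\lambda_{n+1}^i+u_n\Phi(\lambda_{n-1},\lambda_n)^2\lambda_{n-1}^i .
\]
For large $n$ this cannot vanish for both $i=0$ and $i=1$, because $\lambda_{n+1}\ne\lambda_{n-1}$. Fix $i$ such that it is nonzero infinitely often.

Choose $\Psi$ vanishing on the curves $n\mapsto(\lambda^+(n\pm2),\lambda^+(n))$ but not on the diagonal. Then $L_+=L\,\Psi[Y'L^iY]$ is supported in $G$ and is diagonal in the basis $P_n$. Its eigenvalues vanish for odd $n$ and are given by a nonconstant polynomial for even $n$. Exchanging parities gives an operator $L_-$. A linear combination of suitable powers of $L_+$ and $L_-$ has the required property.
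\end{proof}

\begin{prop}\label{criterion}
The algebra $\cC$ contains a nondegenerate element if and only if $\gamma=2/\mu$ and $\ve=0$.
\end{prop}

\begin{proof}
{\it Necessity.} By \eqref{slope} and Lemma \ref{defect}, it suffices to prove
\begin{equation}\label{goal}
\gamma J+\ve\le2J/\mu
\end{equation}
for one value $J\ge1$. If $\cC$ contains a balanced element, this follows from Lemmas \ref{balanced} and \ref{infinity}.

Take $D\in\cC$ as in Lemma \ref{parity}. By Lemma \ref{sym}, its extreme shifts are $T^{J}$ and $T^{-J}$, and $J\ge1$ because $\alpha$ is nonconstant. If $D$ has no reflections, it is balanced. Otherwise let $T^{j_1}R$ and $T^{j_2}R$ be its extreme reflections, and put $Q=j_2-j_1\ge0$. If $Q<2J$, then $D$ is balanced. If $Q>2J$, then $D^2$ is balanced of order $Q$. Indeed, $T^Q$ arises only from $T^{j_2}R\,T^{j_1}R$, and the indices of the reflections of $D^2$ lie in an interval of length $Q+2J<2Q$.

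The same reasoning applies to every power of $D$. We may therefore assume that each $D^k$ has extreme shifts $T^{\pm J_k}$ and extreme reflections $T^{m_k\pm J_k}R$. Since $k\deg\alpha\le2J_k/\mu$, we have $J_k\to\infty$.

The centres $m_k$ are all equal. Suppose, for instance, that $m_k>m_1$. Then $D^kD$ contains $T^{J_k+J_1+m_k-m_1}$, but no shift below $T^{-J_k-J_1}$. This contradicts Lemma \ref{sym}(i). If $m_k<m_1$, use $DD^k$. Translating $x$ by an element of $\hZ$ preserves $W$, $\gamma$, $\mu$ and $\ve$, so we may assume that $m_k=0$.

Let $J=J_k$ be large, and let $c_g$ be the coefficients of $D^k$. Its symbols satisfy $\deg\beta<\deg\alpha\le2J/\mu$. Lemma \ref{infinity} therefore gives $\deg c_{T^{\pm J}R}\le2J/\mu-1$. The crossings of $T^{\mp J}R$ within $X_J$ are the pairs with $a+b=\pm J$ and $\pm a,\pm b\ge0$. By \eqref{chi}, the two reflections together contribute
\[
2\kappa J+2\xi+2(\kappa_0+\xi_0)\le2\kappa J+2\xi+2 .
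\]
Now \eqref{lower} and \eqref{growth} give $4J/\mu-2\ge2\gamma J+2\ve-2$, which is \eqref{goal}.

{\it Sufficiency.} By \eqref{count}, $\dim\cC_J\ge n_GJ-O(1)$. For $G=\langle T\rangle$, every nonscalar element of $\cC$ is nondegenerate, and we are done.

Let $G=W$, and suppose that no element is nondegenerate. A vector space is not the union of two proper subspaces, so one of $\alpha\pm\beta$ is a constant polynomial for all $D\in\cC$. Then $D$ is determined by $\alpha$ and one number. If $\mu=2$, we have $\deg\alpha\le J$ on $\cC_J$. If $\mu=1$, the identity $D^*=\tilde D$ gives $\alpha(-1-n)=\alpha(n+\theta)$. So $\alpha$ is a polynomial of degree at most $J$ in a fixed quadratic. In both cases $\dim\cC_J\le J+2$, a contradiction.
\end{proof}

\section{Reduction to the classical series and the classification}

It remains to interpret the equality $\gamma=2/\mu$. We associate $G=\langle T\rangle$ with types I and II, and $G=W$ with types III and IV. If $V$ contains a classical series, then the associated group preserves $V$. From \eqref{pearson} we read off that $\mu=2$ for types I and III, and $\mu=1$ for types II and IV.

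\begin{prop}\label{normal}
We have $\gamma=2/\mu$ if and only if $V$ contains a classical series of a type associated with $G$.
\end{prop}

\begin{proof}
Let $S_0\in V\setminus K$ satisfy \eqref{pearson}, with $\sigma,\tau\neq0$ of any degrees, and put $M^0=\C[x]\oplus\C[x]S_0$. The operator $\tau(x+1)T$ preserves $M^0$. For $G=\langle T\rangle$, Lemma \ref{balanced} gives $\gamma\le\max(\deg\sigma,\deg\tau)$.

For $G=W$, assume that $S_0$ is even and $\tau(x)=\sigma(-x)$. Then \eqref{pearson} says that $\sigma S_0$, without its polynomial part, is fixed by $TR$. Hence
\[
\Theta_0=\frac1x(I-R),\qquad \Theta_1=\frac1{2x+1}(I-TR)\,\sigma(x)
\]
preserve $M^0$. The product $\Theta_1\Theta_0$ is balanced of order one, with $\|\Theta_1\Theta_0\|=\deg\sigma-2$. So
\begin{equation}\label{degsigma}
\gamma\le\deg\sigma-2 .
\end{equation}
For a classical $S_0$, these bounds read $\gamma\le2/\mu$, and \eqref{slope} gives equality.

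Conversely, let $\gamma=2/\mu$. Cut each orbit $a+\Z$ at some place. Put $\Lambda_a=M_a^-$ to the left of the cut and $\Lambda_a=M_a^+$ to its right. For $G=W$, choose the cuts symmetrically under $a\mapsto-a$, with one exception. On the orbit $\Z$, put $\Lambda_a=M_a^\pm$ for $\pm a>0$, and let $\Lambda_0$ be an even lattice at distance $1-\kappa_0$ from $\Sigma_0$. Let $S_0$ be given by Lemma \ref{glue}. In the rest of the proof, $f_g$, $\rho_g$ and $\Delta$ refer to $S_0$.

For $G=\langle T\rangle$ we have $\Delta(T)=\ell$, so $\delta_T=\gamma=2/\mu$ by \eqref{delta}. With $\tau(x+1)=f_T$ and $\sigma=f_T\rho_T$, the series $S_0$ is of type II if $\mu=1$, and of type I if $\mu=2$.

For $G=W$, the family $\Lambda_a$ is invariant under $R$. So $RS_0$ is a constant multiple of $S_0$ plus a polynomial. The constant is $1$ because $\Lambda_0$ is even, and hence $S_0$ is even. Put $s=TR$ and $f=f_s=f_T$. Then $\Delta(T)=\ell+2(1-\kappa_0)$, so $\deg f=\ell/2+1-\kappa_0$.

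The polynomial pairs $(p,q)$ with $p\,sS_0-qS_0\in\C[x]$ are the multiples of $(f,f\rho_s)$. Applying the involution $s$ to this relation gives $f\rho_s=\pm s(f)$. With $\sigma=s(f)$ this means $s(\sigma S_0)\equiv\pm\sigma S_0$ modulo polynomials. If $\kappa_{1/2}=1$, then $\Lambda_{-1/2}$ is even, so $f(-1/2)\ne0$ and $\rho_s(-1/2)=1$, and the sign is plus. If the sign is minus, replace $\sigma$ by $(2x+1)\sigma$.

We obtain \eqref{pearson} with $\tau(x)=\sigma(-x)$ and $\deg\sigma\le\ell/2+2-\kappa=\gamma+2$. By \eqref{degsigma}, $\deg\sigma=2/\mu+2$. Thus $S_0$ is of type III or IV.
\end{proof}

Lemmas \ref{sym}, \ref{grid} and \ref{defect}, together with Propositions \ref{criterion} and \ref{normal}, prove our main result.

\begin{thm}\label{main}
Let $P_n$, $n\ge0$, be orthogonal with respect to a regular functional with Stieltjes series $S$. The following statements are equivalent.

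(a) The $P_n$ are eigenfunctions of an operator \eqref{general}, and each eigenvalue occurs finitely many times.

(b) After an affine change of variable, $S=rS_0+r'$ with $r,r'$ rational and $S_0$ classical, and the lattice $\langle1,S\rangle$ is admissible at every $a\in\C$ for the group associated with the type of $S_0$.

The operator in (a) can be chosen without reflections if and only if (b) holds with $S_0$ of type I or II.
\end{thm}

Condition (b) is a finite check. The ends of $\Sigma_a$ are $\langle1,S_0(x\pm j)\rangle$ for large $j$, and they are found by iterating \eqref{pearson}. Admissibility is automatic at all but finitely many points.

{\it Remark.} Adding a mass $c$ at $a$ changes only $M_a$, into $\langle1,S+c/(x-a)\rangle$. These lattices are distinct neighbours of $\langle1,(x-a)S\rangle$. For a given group, a free mass is therefore possible only when $G=W$, $a\in\hZ$, and $\langle1,(x-a)S\rangle$ is an interior vertex of $\Sigma_a$. Families with free masses were constructed on quadratic and $q$-quadratic grids in \cite{D4,HI,Il}.

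\section{Non-resonant parameters and the Bannai-Ito polynomials}

Call a classical series \emph{non-resonant} if no zero of $\sigma$ differs from a zero of $\tau$ by an integer. Put
\[
\Pi_m(x)=\prod_{k=0}^m\sigma(x+k)\,\tau(x-k).
\]
We write $q\bv$ for the functional $p\mapsto\bv(qp)$.

\begin{thm}\label{explicit}
Let $\bv$ be a functional whose Stieltjes series is classical and non-resonant, and let $q$ divide some $\Pi_m$. If $q\bv$ is regular, its orthogonal polynomials satisfy (a). Conversely, every functional that satisfies (b) with a non-resonant $S_0$ has this form, for a possibly different $\bv$.
\end{thm}

\begin{proof}
Let $S_0$ be non-resonant, and put $M_a^0=\langle1,S_0\rangle$. If the orbit of $a$ contains no zero of $\sigma$, then \eqref{pearson} gives $\langle1,T^{-1}S_0\rangle=\langle1,\tau S_0\rangle$. Iterating, we find $M_a^-=\langle1,\Pi_mS_0\rangle$ for large $m$, and $M_a^-\subset M_a^0\subset M_a^+$. If the orbit contains no zero of $\tau$, then $\langle1,TS_0\rangle=\langle1,\sigma S_0\rangle$, and the same holds with the signs exchanged. In both cases $\Sigma_a$ is a chain of nested lattices.

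For types III and IV, $\sigma$ has no zero in $\hZ$. At those points $M_a^0=M_a^\pm$. This lattice is even, because $S_0$ is fixed by $R$ and $\sigma S_0$ is fixed by $TR$ modulo polynomials.

Consequently, at every point the admissible lattices contained in $M_a^0$ are the $\langle1,t^iS_0\rangle$ with $0\le i\le\ord_a\Pi_m$, for large $m$. The Stieltjes series of $q\bv$ is $qS_0$ minus a polynomial, so the first assertion follows from Theorem \ref{main}.

For the converse, repeat the construction in the proof of Proposition \ref{normal}. Cut the orbits of the zeros of $\tau$ far to the left, and those of the zeros of $\sigma$ far to the right. Then $M_a\subset\Lambda_a$ for all $a$. The new polynomials $\tau(x+1)=f_T$ and $\sigma=f_T\rho_T$ vanish only on orbits of the first and second kind respectively. So the new $S_0$ is again non-resonant. The inclusions give $S=qS_0+p$ with polynomials $p$ and $q$. By the description just obtained, $q$ divides some $\Pi_m$.
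\end{proof}

Consider type IV, with $\sigma=\prod_{i=1}^4(x+a_i)$. Non-resonance means that $a_i+a_j\notin\Z$ for all $i,j$. The conditions on $S_0$ say that $\bv$ is odd about $0$ and $\sigma\bv$ is odd about $-1/2$. The corresponding weight is
\[
w(x)=\sin(2\pi x)\prod_{i=1}^4\Gamma(a_i+x)\Gamma(a_i-x),
\]
and multiplication by $q$ removes finitely many of its poles $\pm(a_i+k)$.

Take $\bu=(x+a_1)(x+a_2)\bv$. Then $(x-a_1)(x-a_2)\bu$ is odd about $0$, and $(x+a_3)(x+a_4)\bu$ is odd about $-1/2$. It follows that both terms of
\[
L=\frac{(x-a_1)(x-a_2)}{2x}(I-R)+\frac{(x+a_3)(x+a_4)}{2x+1}(TR-I)
\]
are symmetric for $\bu$. This is the BI operator of \cite{TVZ}, whose parameters correspond to $(a_1,a_2,a_3,a_4)=(\rho_1,\rho_2,\tfrac12-r_1,\tfrac12-r_2)$. One more factor $x-a_1$ gives the complementary BI polynomials.

Other choices of $q$ give positive weights. Let the $a_i$ be non-resonant, with $a_2=\bar a_1-\frac12$, $a_4=\bar a_3-\frac12$ and $\re a_1,\re a_3>\frac34$. Define $\bv$ by integration against $w$ along the line $x=-\frac14+iy$. The contour can be moved to $\re x=0$ for $w$, and to $\re x=-\frac12$ for $\sigma w$, without meeting poles. This proves the two oddness conditions.

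Put $b_j=a_j-\frac14$ for $j=1,3$, and $b_j=a_j+\frac34$ for $j=2,4$. On the contour,
\begin{align*}
|b_1+k+iy|^2&=(x+a_1+k)(a_2+k-x),\\
|b_2+k+iy|^2&=(x+a_2+1+k)(a_1+k-x),
\end{align*}
and similarly for $b_3$ and $b_4$. Let $E_1,\dots,E_4$ be any finite sets of nonnegative integers. The product $q$ of $(x+a_2)(x+a_4)$ and of the factors $|b_j+k+iy|^2$ with $k\in E_j$ divides some $\Pi_m$. Moreover
\[
-q\,w=\cosh(2\pi y)\prod_{j=1}^4\Big(|\Gamma(b_j+iy)|^2\prod_{k\in E_j}|b_j+k+iy|^2\Big).
\]
This weight is positive on the real $y$-axis, so $q\bv$ is regular. By Theorem \ref{explicit}, its orthogonal polynomials are eigenfunctions of a nondegenerate Dunkl shift operator. When all the $E_j$ are empty, it is the continuous BI weight of \cite{GVZ2}.

\section{Conclusion}

The characterization of the BI polynomials by a first order equation extends to a classification in all orders. Every solution is a rational transform of a classical series, and the permitted transforms are described point by point. Reflections add two types, III and IV, to those available for ordinary difference operators. They also allow free parameters at their fixed points.

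The existence proof is a dimension count. It does not give the least order of $L$, and it yields eigenvalues of finite multiplicity without showing that they can be made pairwise distinct. Finite orthogonal systems are not covered, nor are operators with an eigenvalue of infinite multiplicity.

\end{document}
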